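\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A Short Proof of the Single-Exponential Time\\ 2-Approximation of Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Korhonen's theorem [FOCS 2021] that time $2^{\OO(k)} n$ suffices to either decompose an $n$-vertex graph with width at most $2k+1$ or conclude that its treewidth exceeds $k$.
The earlier proofs rebuild unbounded parts of a tree decomposition while maintaining dynamic programming tables directed towards a moving root.
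Our proof uses no dynamic programming.
One local rule, applied in any order, breaks the graph into independent pieces with $2^{\OO(k)}$ vertices.
Each piece is then decomposed by repeatedly moving a separator to the end of an elimination ordering.
\end{abstract}

\section{Introduction}

Many hard problems can be solved in time $2^{\OO(k)} n$ on an $n$-vertex graph that comes with a tree decomposition of width $k$.
If only the graph is given, one would like to find a decomposition of nearly optimal width within the same time bound.

Table~\ref{tab:history} lists some of the algorithms for this task.
Robertson and Seymour~\cite{RS95} obtained a constant approximation ratio in single-exponential time, and Bodlaender~\cite{Bod96} obtained a running time linear in $n$.
Bodlaender et al.~\cite{BDD16} were the first to achieve both at once, with ratio 5.
Korhonen~\cite{Kor21} lowered the ratio to 2, and this paper gives a new proof of that result.

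\begin{table}[b]
\centering
\caption{Algorithms that return a tree decomposition of the stated width or report that the treewidth exceeds $k$.}
\label{tab:history}
\medskip
\begin{tabular}{|c|c|c|}
\hline
Reference & Width & Time\\
\hline
Robertson and Seymour~\cite{RS95} & $4k+3$ & $2^{\OO(k)} n^2$\\
Bodlaender~\cite{Bod96} & $k$ & $2^{\OO(k^3)} n$\\
Bodlaender et al.~\cite{BDD16} & $5k+4$ & $2^{\OO(k)} n$\\
Korhonen~\cite{Kor21} & $2k+1$ & $\OO(2^{10.8k} n)$\\
Korhonen and Lokshtanov~\cite{KL23} & $k$ & $2^{\OO(k^2)} n^4$\\
Belbasi, F\"urer, and Kumar~\cite{BFK24} & $2k+1$ & $81^k k^{\OO(1)} n$\\
This paper & $2k+1$ & $2^{\OO(k)} n$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}[\cite{Kor21}]
\label{the:main}
For an $n$-vertex graph $G$ and an integer $k$, one can in time $2^{\OO(k)} n$ either construct a tree decomposition of $G$ of width at most $2k+1$ or conclude that $G$ has treewidth greater than $k$.
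\end{theorem}

The proof in~\cite{Kor21} repeatedly splits a largest bag of a tree decomposition along a separator, which may lie arbitrarily far from that bag.
Most of the work goes into doing this in linear time.
It requires a tie-breaking rule for separators, a pruned form of the splitting operation, a data structure that keeps dynamic programming tables valid under rerooting and under replacement of subtrees, and a depth-first search of a tree that changes during the search.
The faster algorithm of Belbasi, F\"urer, and Kumar~\cite{BFK24} keeps this design and adds further structure to it, and Fomin and Korhonen~\cite{FK22} use the same design for branchwidth.

Our proof needs none of these four components.
Every separator is computed in a graph with $2^{\OO(k)}$ vertices, and the only data structure beyond the decomposition and the graph is a list of nodes to be checked.
The proof relies only on maximum flows and elementary facts about tree decompositions.
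The price is a much larger constant in the exponent than in~\cite{Kor21,BFK24}.

Several ingredients come from earlier work.
Splits and their existence are from~\cite{Kor21}, and the exchange argument for minimum splits goes back to Bellenbaum and Diestel~\cite{BD02}.
The plan of cutting a graph along separations that are well-linked on both sides, and then treating the torsos independently, is from Korhonen's algorithm for $k$-lean tree decompositions~\cite{Kor24}, which runs in time $k^{\OO(k^2)} n + \OO(|E(G)|)$ and builds on~\cite{RS91}.
Breaking a set into parts with smaller boundaries, and certifying well-linkedness inside torsos, also appear in~\cite{Kor25}.
The outer recursion is Bodlaender's~\cite{Bod96}, with twins merged as by Korhonen, Lokshtanov, and Saurabh~\cite{KLS26}, and three-way cuts are found by the method of Chen, Liu, and Lu~\cite{CLL09}.
What is new, to our knowledge, is the local rule of Section~\ref{sec:local} with its analysis, and the short form that the improvement step takes on orderings in Section~\ref{sec:order}.

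\paragraph{Outline of the algorithm}
A \emph{split} of a vertex set $W$ separates the graph into three sides by a set $X$, so that $X$ together with the part of $W$ on any one side is smaller than $W$.
If the treewidth is at most $k$, then every set of $2k+3$ vertices has a split.
Conversely, in any graph with this property we can find a decomposition of width at most $2k+1$ in time $2^{\OO(k)} n^{\OO(1)}$.
To do so we keep an elimination ordering, bring an oversized bag $W$ to its end, and then move the separator of a minimum split of $W$ to the very end.

This algorithm is fast enough on graphs with $2^{\OO(k)}$ vertices, so it remains to reduce to such graphs.
We start from a tree decomposition of width at most $4k+3$, supplied by the outer recursion.
Whenever the intersection of two adjacent bags has a split inside one of them, we replace that bag by three, one for each side, and add the separator to the other bag.
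This increases a degree and may enlarge a bag.
However, it trades one intersection for three smaller ones, and a single count based on this bounds the degrees, the bag sizes, and the number of steps.
When the rule no longer applies, every split in the graph can be pushed into a torso, so the first algorithm can be run on each torso separately.

Section~\ref{sec:preli} contains preliminaries.
Section~\ref{sec:order} gives the algorithm on orderings, Section~\ref{sec:local} gives the local rule, and Section~\ref{sec:impl} combines them.
Section~\ref{sec:conc} has some closing remarks.

\section{Preliminaries}
\label{sec:preli}

\subsection{Notation}
For $D \subseteq V(G)$, we write $N(D)$ for the set of vertices outside $D$ that have a neighbor in $D$, and $N[D] = D \cup N(D)$.
The graph $G[D]$ is induced by $D$, and $G \setminus D$ is obtained by deleting $D$.
Parts of a partition are allowed to be empty.

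\subsection{Tree decompositions and orderings}
A \emph{tree decomposition} of $G$ consists of a tree $T$ and a \emph{bag} $B_t \subseteq V(G)$ for each node $t$, such that every edge of $G$ lies in a bag and the nodes whose bags contain any given vertex form a nonempty subtree.
Its \emph{width} is the largest bag size minus one, and the least possible width is the \emph{treewidth} of $G$.
When $T$ is rooted, the \emph{home} of a vertex is the highest node whose bag contains it.

We use the following textbook facts; see, e.g.,~\cite{Klo94}.
Every clique lies in a bag.
Taking minors does not increase treewidth.
An $n$-vertex graph of treewidth at most $k$ has at most $kn$ edges.
A decomposition of width $w$ with $N$ nodes can be \emph{normalized} in time $w^{\OO(1)}(n+N)$, that is, turned into one with width at most $w$, maximum degree at most 3, and $\OO(n)$ nodes.

Consider a linear ordering of $V(G)$.
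Let $D(v)$ be the vertex set of the component containing $v$ in the subgraph induced by $v$ and all earlier vertices, and let
\[ Q(v) = \{v\} \cup N(D(v)). \]
All vertices of $N(D(v))$ come after $v$.
For every $v$ but the last vertex, let $p(v)$ be the first vertex of $N(D(v))$, or the last vertex of the ordering if $N(D(v))$ is empty.
The next lemma is the classical correspondence between orderings and decompositions.

\begin{lemma}
\label{lem:order}
\leavevmode
\begin{enumerate}
\item[(a)] For any ordering, the tree on $V(G)$ with parent function $p$ and bags $Q(v)$ is a tree decomposition, and $Q(v) \setminus Q(p(v)) = \{v\}$ for every non-root $v$.
\item[(b)] Given a rooted tree decomposition, order the vertices by nonincreasing depth of their homes. Then each $Q(v)$ is contained in the bag at the home of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $N(D(v)) \neq \emptyset$, then $D(v) \subseteq D(p(v))$, and so $N(D(v)) \subseteq Q(p(v))$.
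This gives the identity.
Hence, from any node whose bag contains $u$, following parents leads to the node $u$ through bags containing $u$.
Every edge lies in the bag of its earlier end.

(b) Let $t$ be the home of $v$, and let $U$ be the set of vertices with homes in the subtree rooted at $t$.
The vertices of $N(U)$ lie in $B_t$ and have their homes above $t$, so they come after $v$.
Thus $D(v) \subseteq U$.
A vertex of $N(D(v))$ either lies in $N(U)$, or lies in $U$ and comes after $v$, in which case its home is $t$.
\end{proof}

\subsection{Compression}
The following lemma drives the outer recursion.
It replaces the reduction of Bodlaender~\cite{Bod96}, and the count in its proof is the one in~\cite{KLS26}.

\begin{lemma}
\label{lem:pairs}
Given a graph $G$ with $n \ge 2$ vertices and an integer $k$, one can in time $\OO((k+1)n)$ either conclude that $G$ has treewidth greater than $k$, or find at least $n/2^{k+3}$ disjoint pairs of vertices such that identifying the two vertices of every pair gives a minor of $G$.
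\end{lemma}
\begin{proof}
Reject if $G$ has more than $kn$ edges.
Take a maximal matching and let $U$ be its vertex set, so that $V(G) \setminus U$ is independent.
Group the vertices outside $U$ by their neighborhoods, using radix sort, and pair them up within each group, leaving at most one per group.
Let $P$ consist of these pairs and the matching edges.
Identifying a pair of $P$ amounts to deleting a vertex or contracting an edge, so we obtain a minor.

The set $J$ of unpaired vertices has pairwise distinct neighborhoods, all contained in $U$.
Suppose that the treewidth is at most $k$, and fix an ordering with $|Q(v)| \le k+1$ for all $v$.
If $x \in J$ has an earlier neighbor $u$, then $x \in Q(u) \setminus \{u\}$, which accounts for at most $k|U|$ vertices.
Otherwise $D(x) = \{x\}$, so $N(\{x\})$ is empty or is a subset of $Q(u)$ containing $u$, where $u = p(x) \in U$.
This accounts for at most $2^k|U|+1$ vertices.
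As $|U| \le 2|P|$, we get
\[ n = 2|P| + |J| \le 2(1+k+2^k)|P| + 1 \le 2^{k+2}|P| + n/2. \]
We may therefore reject if $|P| < n/2^{k+3}$.
\end{proof}

\section{Improving an ordering}
\label{sec:order}
This section gives an algorithm with the right width and the right dependence on $k$, but with a polynomial dependence on the number of vertices.

\subsection{Splits}
A \emph{cut} of $G$ is a partition $(C_1,C_2,C_3,X)$ of $V(G)$ in which no edge joins two different sets $C_i$.
It is a \emph{split} of a set $W \subseteq V(G)$ if
\[ |X| + |W \cap C_i| < |W| \qquad \text{for } i = 1,2,3. \]
A split of $W$ is \emph{minimum} if $|X|$ is as small as possible.

\begin{lemma}
\label{lem:exists}
In a graph of treewidth at most $k$, every set $W$ of $2k+3$ vertices has a split.
\end{lemma}
\begin{proof}
Take a rooted decomposition of width at most $k$ in which every node has at most two children.
Let $t$ be a deepest node whose subtree contains the homes of at least $k+2$ vertices of $W$.
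Put $X = B_t$, let $C_1$ and $C_2$ consist of the vertices with homes in the subtrees of the respective children of $t$, and let $C_3$ be the rest.
This is a cut with $|X| \le k+1$ and $|W \cap C_i| \le k+1$ for all $i$.
\end{proof}

Any vertex set can be pushed into one side of a cut, at the following cost.

\begin{lemma}
\label{lem:push}
Let $(C_1,C_2,C_3,X)$ be a cut, let $D \subseteq V(G)$, and put $X' = (X \setminus D) \cup (N(D) \cap (C_2 \cup C_3))$.
Then $(C_1 \cup D,\, C_2 \setminus N[D],\, C_3 \setminus N[D],\, X')$ is a cut, and
\[ |X'| + |N(D \cap C_1)| \le |X| + |N(D)|. \]
\end{lemma}
\begin{proof}
The first claim is immediate.
For the second, every neighbor of $D \cap C_1$ lies in $C_1 \cup X$, so $N(D \cap C_1) \subseteq (X \cap D) \cup (N(D) \setminus (C_2 \cup C_3))$.
Add the sizes of these two sets to $|X'|$.
\end{proof}

Splits are found by the standard branching algorithm for multiway cut.
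For completeness, Appendix~\ref{sec:app} derives the case we need from Lemma~\ref{lem:push}.

\begin{proposition}[\cite{CLL09}]
\label{pro:cut}
Given an $m$-vertex graph, disjoint vertex sets $A_1,A_2,A_3$, and an integer $q$, one can in time $4^q m^{\OO(1)}$ find a cut $(C_1,C_2,C_3,X)$ with $|X| \le q$ and $A_i \subseteq C_i$ for all $i$, or conclude that there is none.
\end{proposition}

Whether a cut splits $W$ depends only on $|X|$ and on how the cut partitions $W$.
So we can try every partition $(A_1,A_2,A_3,A_0)$ of $W$ and every $q < |W|$, apply Proposition~\ref{pro:cut} to $G \setminus A_0$, and add $A_0$ to $X$.
In time $2^{\OO(|W|)} m^{\OO(1)}$ this finds a minimum split of $W$ or shows that $W$ has no split.

\subsection{The reordering operation}
Call a vertex $v$ \emph{heavy} in an ordering if $|Q(v)| \ge 2k+3$.
By Lemma~\ref{lem:order}(a), our goal is an ordering without heavy vertices.

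\begin{lemma}
\label{lem:move}
Let $W$ consist of the last $2k+3$ vertices of an ordering, and let $(C_1,C_2,C_3,X)$ be a minimum split of $W$.
Move $X$ to the end, keeping the order of the other vertices.
Then every vertex that is heavy afterwards lies outside $W$ and was heavy before.
\end{lemma}
\begin{proof}
Write $D'(u)$ and $Q'(u)$ for the sets in the new ordering.
If $u \in X$, then $Q'(u) \subseteq X$ and $|X| < |W|$, so $u$ is not heavy.
Otherwise assume by symmetry that $u \in C_1$.
The set $D'(u)$ is connected and avoids $X$, so it lies in $C_1$.
If $u \in W$, it follows that $Q'(u) \subseteq (W \cap C_1) \cup X$, and again $u$ is not heavy.

If $u \notin W$, then $D = D(u)$ is disjoint from $W$.
Hence no side of the cut in Lemma~\ref{lem:push} gains a vertex of $W$, and minimality forces $|X'| \ge |X|$.
Therefore $|N(D \cap C_1)| \le |N(D)|$.
Since $D'(u)$ is a component of $G[D \cap C_1]$, we have $N(D'(u)) \subseteq N(D \cap C_1)$, and so $|Q'(u)| \le |Q(u)|$.
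\end{proof}

\begin{lemma}
\label{lem:small}
Given an $m$-vertex graph and an integer $k$, one can in time $2^{\OO(k)} m^{\OO(1)}$ find either a tree decomposition of width at most $2k+1$ or a set of $2k+3$ vertices that has no split.
\end{lemma}
\begin{proof}
Start from any ordering.
It suffices to show how to reduce the number of heavy vertices.
Let $v$ be the last heavy vertex and put $W = Q(v)$.
The vertex $v$ is not the last of the ordering, and $p(v)$ is not heavy, so $|W| = 2k+3$ by Lemma~\ref{lem:order}(a).
If $W$ has no split, return it.

Otherwise, take the decomposition of Lemma~\ref{lem:order}(a), reroot it at $v$, and form a new ordering by Lemma~\ref{lem:order}(b).
The new ordering ends with $W$.
Suppose that $u \notin W$ is heavy in it.
Then the home of $u$ in the rerooted tree is a node $t \neq v$ that was heavy in the old ordering.
By the choice of $v$, the node $t$ is not on the path from $v$ to the old root, so its parent is still $p(t)$.
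Thus $u \in Q(t) \setminus Q(p(t)) = \{t\}$, where $Q$ and $p$ refer to the old ordering, and so $u$ was already heavy.

Now apply Lemma~\ref{lem:move} to the new ordering.
Altogether no vertex has become heavy, and $v \in W$ is no longer heavy.
\end{proof}

\section{Amortized local reduction}
\label{sec:local}
We now break $G$ into small pieces on which Lemma~\ref{lem:small} can be run.

Consider an unrooted tree decomposition of $G$.
The \emph{adhesion} of a tree edge $st$ is $S_{st} = B_s \cap B_t$.
The \emph{torso} $H_t$ of a node $t$ is obtained from $G[B_t]$ by making $S_{tr}$ a clique for every neighbor $r$ of $t$.
For a neighbor $s$ of $t$, the graph $H_t^s$ is defined in the same way, but using only the neighbors $r \neq s$.

\subsection{The fork operation}

\begin{definition}[Fork]
Let $st$ be a tree edge, and let $(C_1,C_2,C_3,X)$ be any split of $S_{st}$ in $H_t^s$.
To \emph{fork $t$ towards $s$}, do the following (Figure~\ref{fig:fork}).
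\begin{enumerate}
\item Replace $t$ by three nodes $t_1,t_2,t_3$ adjacent to $s$, where $t_i$ has the bag $C_i \cup X$.
\item Add $X$ to the bag of $s$.
\item Attach each neighbor $r \neq s$ of $t$ to one node $t_i$ with $S_{tr} \subseteq C_i \cup X$.
\end{enumerate}
\end{definition}

The last step is possible because $S_{tr}$ is a clique of $H_t^s$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[bag/.style={draw, rectangle, inner sep=3pt, minimum height=16pt}]
\node[bag] (s) at (0,0) {$B_s$};
\node[bag] (t) at (0,-1.1) {$C_1 \cup C_2 \cup C_3 \cup X$};
\node (a) at (-1.2,-2.2) {$r_1$};
\node (b) at (-0.4,-2.2) {$r_2$};
\node (c) at (0.4,-2.2) {$r_3$};
\node (d) at (1.2,-2.2) {$r_4$};
\draw (s)--(t) (t)--(a) (t)--(b) (t)--(c) (t)--(d);
\node at (2.8,-1.1) {$\longrightarrow$};
\node[bag] (s2) at (6.6,0) {$B_s \cup X$};
\node[bag] (t1) at (4.7,-1.1) {$C_1 \cup X$};
\node[bag] (t2) at (6.6,-1.1) {$C_2 \cup X$};
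\node[bag] (t3) at (8.5,-1.1) {$C_3 \cup X$};
\node (a2) at (4.3,-2.2) {$r_1$};
\node (b2) at (5.1,-2.2) {$r_2$};
\node (c2) at (6.6,-2.2) {$r_3$};
\node (d2) at (8.5,-2.2) {$r_4$};
\draw (s2)--(t1) (s2)--(t2) (s2)--(t3) (t1)--(a2) (t1)--(b2) (t2)--(c2) (t3)--(d2);
\end{tikzpicture}
\caption{Forking $t$ towards $s$. No other bag changes.}
\label{fig:fork}
\end{figure}

\begin{lemma}
\label{lem:fork}
A fork produces a tree decomposition of $G$.
The three edges $st_i$ have adhesions smaller than $S_{st}$, and every other edge keeps its adhesion.
\end{lemma}
\begin{proof}
Every vertex and edge of $G[B_t]$ lies in some $C_i \cup X$.
Connectedness has to be checked only for the vertices of $B_t$.
A vertex of $X$ is in the bags of all of $s,t_1,t_2,t_3$, and every other former neighbor of $t$ is adjacent to one of these nodes.
A vertex of $C_i$ is in just one new bag, that of $t_i$, and every former neighbor of $t$ whose bag contains it is adjacent to $t_i$.
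So we have a tree decomposition.

The adhesion of $st_i$ is $(S_{st} \cap C_i) \cup X$, which is smaller than $S_{st}$ by the definition of a split.
If $r \ne s$ is attached to $t_i$, then $S_{tr} \subseteq C_i \cup X \subseteq B_t$, so the edge $t_ir$ has adhesion $S_{tr}$.
If $r \neq t$ is an old neighbor of $s$, then $X \cap B_r \subseteq B_t \cap B_r \subseteq B_s$, so adding $X$ to $B_s$ does not change $S_{sr}$.
\end{proof}

\subsection{Amortization}
Give each tree edge $st$ the \emph{weight} $4^{|S_{st}|}$.
The \emph{load} of a node is the size of its bag plus the total weight of its incident edges.

\begin{lemma}
\label{lem:load}
A fork decreases the total weight of the edges and does not increase the maximum load.
\end{lemma}
\begin{proof}
Let $a = |S_{st}|$, so that $a > |X|$.
One edge of weight $4^a$ is replaced by three edges of weight at most $4^{a-1}$ each.
The total weight and the weight incident to $s$ therefore both drop by at least $4^{a-1} \ge a > |X|$.
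The bag of $s$ gains at most $|X|$ vertices, so the load of $s$ decreases.
Each $t_i$ has a subset of the bag of $t$, some of the edges of $t$, and a lighter edge in place of $st$, so its load is at most that of $t$.
All other loads are unchanged.
\end{proof}

\subsection{Stable decompositions}
A tree decomposition is \emph{stable} if no fork is possible, that is, if for all adjacent nodes $s$ and $t$ the set $S_{st}$ has no split in $H_t^s$.
This local condition lets every torso inherit the splits of $G$.

\begin{lemma}
\label{lem:stable}
Let $r$ be a node of a stable tree decomposition $T$ of $G$.
If $W \subseteq B_r$ has a split in $G$, then it has a split in $H_r$.
\end{lemma}
\begin{proof}
We use induction on the number of nodes.
If $r$ is the only node, then $H_r = G$.
Otherwise, let $t \neq r$ be a leaf with neighbor $s$, and put $S = S_{st}$ and $I = B_t \setminus S$.
Let $G'$ be obtained from $G \setminus I$ by making $S$ a clique.
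Deleting $t$ from $T$ gives a tree decomposition of $G'$, in which none of the remaining graphs $H_x$ and $H_x^y$ has lost an edge.
Adding edges cannot create a split.
Hence this decomposition is stable, and by induction it suffices to find a split of $W$ in $G'$.

Let $(C_1,C_2,C_3,X)$ be a split of $W$ in $G$.
Its restriction to $B_t$ is a cut of $H_t^s = G[B_t]$, and by stability it is not a split of $S$.
So, after renumbering the sides, $|X \cap B_t| + |S \cap C_1| \ge |S|$.
Subtracting $|S \cap (X \cup C_1)|$ from both sides gives
\[ |X \cap I| \ge |S \cap (C_2 \cup C_3)|. \]
Delete $I$ from all four parts and move $S \cap (C_2 \cup C_3)$ into $X$.
Now $S \subseteq C_1 \cup X$, so the result is a cut of $G'$.
No side has gained a vertex, $|X|$ has not increased, and $W$ is disjoint from $I$.
Thus the result is a split of $W$ in $G'$.
\end{proof}

\section{Implementation in linear time}
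\label{sec:impl}

\begin{lemma}
\label{lem:improve}
Given an $n$-vertex graph $G$, an integer $k$, and a normalized tree decomposition of $G$ of width at most $4k+3$, one can in time $2^{\OO(k)} n$ either construct a tree decomposition of width at most $2k+1$ or conclude that $G$ has treewidth greater than $k$.
\end{lemma}
\begin{proof}
We first fork until the decomposition is stable.
Let $L = 4^{4k+5}$.
Initially every load is at most $4k+4+3 \cdot 4^{4k+4} \le L$, and the total weight is $\OO(Ln)$.
By Lemmas~\ref{lem:fork} and~\ref{lem:load}, there are $\OO(Ln)$ forks and hence $\OO(Ln)$ nodes.
Throughout, bag sizes and degrees are at most $L$ and adhesions have size at most $4k+4$.

To find the forks, keep a list of unchecked nodes, initially containing all nodes.
Remove any node $t$ from the list and, for each neighbor $s$, build $H_t^s$ and search for a split of $S_{st}$.
As soon as one is found, fork, and put $s,t_1,t_2,t_3$ on the list.
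Whether a node can be forked depends only on its bag and its adhesions, and these have not changed at any other node.
So the decomposition is stable when the list is empty.
There are $\OO(Ln)$ checks, and each takes time $2^{\OO(k)} L^{\OO(1)} = 2^{\OO(k)}$, including the fork.
(To test adjacency in $G$ in time $\OO(k+1)$, order the vertices once by applying Lemma~\ref{lem:order}(b) to the input decomposition, and store the at most $4k+3$ later neighbors of each vertex.)

Next, apply Lemma~\ref{lem:small} to every torso, in time $2^{\OO(k)} L^{\OO(1)}$ each.
If it returns a set of $2k+3$ vertices with no split in the torso, then this set has no split in $G$ by Lemma~\ref{lem:stable}, and the treewidth exceeds $k$ by Lemma~\ref{lem:exists}.
Otherwise every torso has a decomposition of width at most $2k+1$.
For each tree edge $st$, the set $S_{st}$ is a clique in both $H_s$ and $H_t$, so each of their decompositions has a node whose bag contains it.
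Joining these two nodes, for every $st$, gives a tree decomposition of $G$ of width at most $2k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
The case $n \le 1$ is trivial.
Otherwise apply Lemma~\ref{lem:pairs}, identify the pairs, and recurse on the resulting minor.
If either step concludes that the treewidth exceeds $k$, then this holds for $G$.
If not, we have a decomposition of the minor with bags of size at most $2k+2$.
Replacing each identified vertex by its pair gives a decomposition of $G$ of width at most $4k+3$.
Normalize it and apply Lemma~\ref{lem:improve}.

A call on a graph with $n'$ vertices takes time $2^{\OO(k)} n'$, not counting its recursive call.
The number of vertices is multiplied by at most $1-2^{-k-3}$ from each call to the next, so these numbers sum to at most $2^{k+3} n$.
The total time is $2^{\OO(k)} n$.
\end{proof}

\section{Conclusion}
\label{sec:conc}
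We have reproved Theorem~\ref{the:main} by treating the approximation ratio and the linear running time separately.
The ratio comes from Section~\ref{sec:order}, where any polynomial running time will do.
Linearity comes from the fork operation, whose definition and analysis do not involve $k$.

The constant in the exponent is large mainly because we run polynomial-time algorithms on torsos with up to $4^{4k+5}$ vertices.
It would be interesting to know whether stable decompositions with bags of size $k^{\OO(1)}$ can be obtained by an equally simple rule.

\appendix

\section{Three-way cuts}
\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{pro:cut}]
Reject if an edge joins two different sets $A_i$.
Call a set $R \supseteq A_1$ \emph{admissible} if $N[R]$ avoids $A_2 \cup A_3$.
By maximum flow computations, find the minimum $\lambda$ of $|N(R)|$ over admissible sets, and an inclusion-maximal admissible $R$ attaining it.
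The side $C_1$ of any solution is admissible and has $N(C_1) \subseteq X$, so we reject if $\lambda > q$.
The set $R \cap C_1$ is also admissible, so $|N(R \cap C_1)| \ge |N(R)|$.
Hence Lemma~\ref{lem:push} with $D = R$ turns any solution into one with $R \subseteq C_1$.

If $\lambda = 0$, it remains to separate $A_2$ from $A_3$ in $G \setminus R$, which is a minimum cut problem.
Otherwise pick $v \in N(R)$.
A solution with $R \subseteq C_1$ has $v \in X$ or $v \in C_1$, so we branch.
In the first branch we delete $v$ and decrease $q$ by one, which decreases $\lambda$ by at most one.
In the second we replace $A_1$ by $R \cup \{v\}$, which causes immediate rejection or, by the maximality of $R$, increases $\lambda$.
Thus $2q-\lambda$ decreases in both branches.
We branch only while $1 \le \lambda \le q$, so the recursion has depth at most $2q$.
\end{proof}

\end{document}
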